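\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BS}{\mathcal{BPS}}
\newcommand{\JH}{\mathtt{JH}}
\DeclareMathOperator{\BPS}{BPS}
\DeclareMathOperator{\HO}{\mathbf{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}
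\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\SSp}{SS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{The cohomological Donaldson--Thomas theory of Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomological Donaldson--Thomas invariants of all three-dimensional Sklyanin algebras. For the algebra attached to an elliptic curve $E$ and a point $\sigma\in E$, the BPS cohomology in dimension $n$ is isomorphic to the BPS cohomology in dimension one for the pair $(E,n\sigma)$. This settles a conjecture of Cazzaniga, Morrison, Pym and Szendr\H{o}i. All three parts of the conjecture are false, although for $\sigma$ of infinite order it predicts the correct Hodge numbers.
\smallbreak
The proof extends Davison's fermionization of preprojective BPS invariants to potentials that admit no dimensional reduction. We show that a general cubic deformation of the potential for $\A^3$ acts on BPS cohomology through a single cubic form in the three traces, and we find this form by constructing explicit tridiagonal modules.
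\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $W$ be a homogeneous cubic potential for the quiver with one vertex and three loops $x,y,z$. The Donaldson--Thomas (DT) theory of the Jacobi algebra $\Jac(W)$ concerns the vanishing cycles of $\Tr(W)$ on the stacks $\Mst_n=\mathfrak{gl}_n^3/\GL_n$. In its motivic form it is recorded by the series
\[
U_W(T)=\sum_{n\geq 0}\LL^{-n^2}\,\frac{[\Tr(W)=0]-[\Tr(W)=1,\mu_3]}{[\GL_n]}\,T^n,
\]
where the two loci lie in $\mathfrak{gl}_n^3$. In its cohomological form \cite{KS11,DM20} it is recorded by the \emph{BPS cohomology} $\BPS_{W,n}$, a finite-dimensional graded monodromic mixed Hodge structure for each $n\geq1$. The first of these is easy to calculate, since it is the vanishing cohomology of a cubic form on $\A^3$.
\smallbreak
The basic example is $W_0=xyz-xzy$, with Jacobi algebra $\C[x,y,z]$. Behrend, Bryan and Szendr\H{o}i \cite{BBS} calculated $U_{W_0}$, and Davison \cite{Dav16} lifted their result to isomorphisms
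\begin{equation}\label{C3}
\BPS_{W_0,n}\cong\LLL^{-3/2}\qquad\text{for all }n\geq 1,
\end{equation}
where $\LLL=\HO_c(\A^1,\Q)$. The motivic BPS invariants are also independent of $n$ for generic quantum affine three-space and the Jordan deformation \cite{CMPS}, and for the homogenized Weyl algebra \cite{DP}. Each of these potentials is linear in one of the generators, and the calculations depend on this.
\begin{question}\label{mainq}
What is $\BPS_{W,n}$ for a general cubic potential? Does it depend on $n$?
\end{question}

\subsection{The Sklyanin conjecture}\label{conjsec}
After a linear change of variables, a general cubic potential and its abelianization take the form
\[
W_\sigma=a\,xyz+b\,xzy+\tfrac c3(x^3+y^3+z^3),\qquad P_\sigma=(a+b)xyz+\tfrac c3(x^3+y^3+z^3),
\]
where $\sigma=(a:b:c)\in\PP^2$. Rescaling $(a,b,c)$ does not change the DT theory. We call $W_\sigma$ a \emph{Sklyanin potential} if $abc\neq0$ and the cubic
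\[
E=\{x^3+y^3+z^3=\psi\,xyz\},\qquad \psi=(a^3+b^3+c^3)/abc,
\]
is smooth. In this case $\Jac(W_\sigma)$ is a \emph{Sklyanin algebra}. We give $E$ the origin $0=(1:-1:0)$, which is consistent with the notation $W_0$. The subgroup $E[3]$ is cut out by $xyz=0$, so $\sigma$ is a point of $E\setminus E[3]$.
\smallbreak
For $\tau\in E$ put
\[
C_\tau=\{P_\tau=0\}\subset\PP^2,\qquad M(\tau)=\LL^{-3/2}\big([P_\tau=1,\mu_3]-[P_\tau=0]\big),
\]
with the last two loci taken in $\A^3$. Then $C_\tau$ is an elliptic curve if $3\tau\neq0$ and a triangle if $\tau$ has order three, while $P_0=0$. Define classes $\Omega_n$ by
\[
U_{W_\sigma}(T)=\Exp\Big(-\sum_{n\geq1}\frac{\Omega_n}{\LL^{1/2}-\LL^{-1/2}}T^n\Big),
\]
so that $\Omega_1=M(\sigma)$. Let $r$ be the order of $\sigma$. Cazzaniga, Morrison, Pym and Szendr\H{o}i conjectured the following \cite[Conj.~3.4]{CMPS}.
\begin{enumerate}
\item[(C1)] If $r=\infty$, then $\Omega_n=M(\sigma)$ for all $n$.
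\item[(C2)] If $r$ is finite and prime to $3$, then $\Omega_n=M(\sigma)$ for $r\nmid n$, and $\Omega_n=M(\sigma)+\LL^{1/2}([\PP^2]-[E/\sigma])$ for $r\mid n$.
\item[(C3)] If $3\mid r$, then there are classes $M_k$, indexed by $r/3\leq k\leq r$, such that $\Omega_n=M(\sigma)+\sum_{k\mid n}M_k$.
\end{enumerate}
Le Bruyn gave an inductive method for testing such formulas \cite{LeB16}, and found a discrepancy with (C2) for $r=2$ \cite{LeB17}. The companion conjecture for the homogenized Weyl algebra was proved by Davison and P\u{a}durariu \cite{DP}. As far as we know, (C1) has remained open, and the full series has not been calculated for any Sklyanin algebra.

\subsection{Fermionization}\label{fermsec}
Our approach comes from Davison's paper \cite{Dav21}. There the canonical potential $\tilde W$ on a tripled quiver $\tilde Q$ is deformed by $\frac12\sum_i\mu_i\omega_i^2$, where the $\omega_i$ are the added loops. The undeformed BPS sheaf is supported where $\omega=\sum_i\omega_i$ is a scalar $t$, and it is constant in $t$. Davison shows that in dimension $\mathbf d$ the deformation has the effect of taking vanishing cycles for the function $\frac12(\mu\cdot\mathbf d)t^2$ of this scalar. So the BPS cohomology is unchanged if $\mu\cdot\mathbf d=0$, and changes parity otherwise.
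\smallbreak
The potential $W_0$ is the canonical potential on the tripled one-loop quiver. Its BPS sheaf is constant along the copy of $\A^3$ formed by triples of scalar matrices. One may therefore hope that deforming $W_0$ to $W_\sigma$ again amounts to taking vanishing cycles for a function of the scalars.
\smallbreak
There are two obstacles. First, \cite{Dav21} relies on the deformed dimensional reduction of \cite{DP}, and $W_\sigma$ is not linear in any generator. We use a conservation law for characteristic cycles instead. Second, the function that we need is not the restriction of $\Tr(W_\sigma)$ to scalar matrices, which would lead to (C1). It is the value of $\Tr(W_\sigma)$ at a distinguished critical point among triples with prescribed traces. In the resulting formula the point $n\sigma\in E$ plays the part of the number $\mu\cdot\mathbf d$.

\subsection{Main results}
Our answer to Question \ref{mainq} covers all Sklyanin algebras, including those at torsion points.
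\begin{thmx}\label{thmA}
Let $W_\sigma$ be a Sklyanin potential. For every $n\geq1$ there is an isomorphism of graded monodromic mixed Hodge structures
\[
\BPS_{W_\sigma,n}\cong\BPS_{W_{n\sigma},1}.
\]
Explicitly,
\[
\BPS_{W_\sigma,n}\cong
\begin{cases}
\big(\HO^1(C_{n\sigma},\Q)[-1]\oplus\HO(\A^1,\phi_{x^3}\Q)^{\oplus3}\big)\otimes\LLL^{-1/2}&\text{if }3n\sigma\neq0,\\
\HO(\A^3,\phi_{xyz}\Q)\otimes\LLL^{-3/2}&\text{if }n\sigma\text{ has order }3,\\
\LLL^{-3/2}&\text{if }n\sigma=0.
\end{cases}
\]
In particular $\Omega_n$ and $M(n\sigma)$ have the same Hodge realization.
\end{thmx}
In the first case the BPS cohomology has dimension eight and lies in degree zero, so it has the opposite parity to \eqref{C3}. The cases with $n\sigma\neq0$ follow from the next theorem, which makes the hope of \S\ref{fermsec} precise. Put
\[
\kappa(x,y,z)=x+y+\tfrac{\psi}{3}z.
\]
This is the equation of the flex tangent to $E$ at $0$, so it has no other zero on $E$.
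\begin{thmx}\label{thmB}
Fix $n\geq1$.
\begin{enumerate}
\item There is a Zariski open neighbourhood $\mathcal U_n$ of $W_0$ in the space of all cubic potentials, and a regular map $W\mapsto P_{W,n}$ from $\mathcal U_n$ to the space of cubic forms on $\A^3$, such that
\[
\BPS_{W,n}\cong\HO(\A^3,\phi_{P_{W,n}}\Q)\otimes\LLL^{-3/2}.
\]
\item Every Sklyanin potential $W_\sigma$ with $n\sigma\neq0$ belongs to $\mathcal U_n$. If $n\sigma=(a_n:b_n:c_n)$, with coordinates scaled so that $\kappa(a_n,b_n,c_n)=\kappa(a,b,c)$, then
\begin{equation}\label{Pn}
P_{W_\sigma,n}=(a_n+b_n)xyz+\tfrac{c_n}{3}(x^3+y^3+z^3).
\end{equation}
\end{enumerate}
\end{thmx}
These results decide the conjecture.
\begin{thmx}\label{thmC}
\leavevmode
\begin{enumerate}
\item Statement \textup{(C1)} holds after passing to Hodge numbers, refined by the eigenvalues of the monodromy. As an identity of motives it fails for $\sigma=(1:2:3)$, and on each curve $E$ it fails for all but countably many $\sigma$.
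\item Statement \textup{(C2)} fails for every $\sigma$ to which it applies.
\item Statement \textup{(C3)} fails for uncountably many pairs $(E,\sigma)$ with $r=9$.
\end{enumerate}
\end{thmx}
The counterexamples apply to the motivic conjecture as it was stated. The corrected formula $\Omega_n=M(n\sigma)$ is proved here for Hodge structures, and we do not prove it in the Grothendieck ring of varieties.

\section{Cohomological DT theory for the three-loop quiver}
\subsection{BPS sheaves}\label{bpssec}
We use monodromic mixed Hodge modules with the conventions of \cite{DM20,Dav21}. We write $\phi_f$ for the vanishing cycle functor, summed over all critical values of $f$ and shifted to preserve perversity. The intersection complex $\IC_X$ is normalized to be self-dual, so $\IC_X=\Q_X\otimes\LLL^{-\dim X/2}$ for smooth $X$. Supports and characteristic cycles are those of the underlying perverse sheaves. The rational monodromic Hodge structures of rank one are the tensor powers of $\LLL^{1/2}[1]$. In particular, a self-dual one is trivial.
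\smallbreak
Let $\JH\colon\Mst_n\to\Msp_n$ be the map to the coarse moduli space, whose points are semisimple modules. Rescaling $x,y,z$ makes $\Msp_n$ a cone with vertex $0$. For any potential $W$, not necessarily homogeneous, set
\[
\BS_{W,n}=\phi_{\Tr(W)}\IC_{\Msp_n},\qquad\BPS_{W,n}=\HO(\Msp_n,\BS_{W,n}).
\]
The \emph{BPS sheaf} $\BS_{W,n}$ is Verdier self-dual.
\begin{theorem}[\cite{DM20}]\label{integrality}
The complex $\JH_*\phi_{\Tr(W)}\IC_{\Mst_n}$ lies in perverse degrees at least one, and its first perverse cohomology is $\BS_{W,n}$. Moreover
\[
\bigoplus_{n\geq0}\HO_c(\Mst_n,\phi_{\Tr(W)}\IC_{\Mst_n})\cong\Sym\Big(\bigoplus_{n\geq1}\BPS_{W,n}^\vee\otimes\bigoplus_{i\geq0}\LLL^{-1/2-i}\Big).
\]
\end{theorem}
It follows that $\BS_{W,n}$ is supported on $\Jac(W)$-modules. It also follows that the Hodge realization of $-\Omega_n$ is the class of $\BPS^\vee_{W_\sigma,n}$; see \cite{KS11,DP} for this realization, which respects $\Exp$. The sheaf version of \eqref{C3} is the isomorphism \cite[\S5]{Dav16}
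\begin{equation}\label{C3sheaf}
\BS_{W_0,n}\cong\Delta_*\IC_{\A^3},
\end{equation}
where $\Delta\colon\A^3\to\Msp_n$ is the inclusion of scalar triples.
\smallbreak
Let $\rho$ be a semisimple $\Jac(W)$-module, with automorphism group $K$. By Luna's slice theorem and the equivariant Morse lemma, near $\rho$ the function $\Tr(W)$ is the sum of a constant, a nondegenerate quadratic form, and a $K$-invariant analytic function $f_\rho$ on $\Ext^1(\rho,\rho)$ of order at least three. The critical locus of $f_\rho$ is the miniversal deformation space of $\rho$. By Theorem \ref{integrality} and the Thom--Sebastiani theorem, the BPS sheaf near $\rho$ is the first perverse cohomology of the direct image of $\phi_{f_\rho}\IC$ from the stack $\Ext^1(\rho,\rho)/K$ to its coarse space (compare \cite{Tod18}).
\smallbreak
The following support lemma is due to Davison \cite[Lem.~4.1]{Dav16}, \cite[\S4.1]{Dav21}. We include the argument in the generality that we need.
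\begin{lemma}\label{support}
A central element of $\Jac(W)$ acts by a scalar on every semisimple module in the support of $\BS_{W,n}$.
\end{lemma}
\begin{proof}
Suppose that $\rho=\rho'\oplus\rho''$, where the summands are nonzero and the central element has no common eigenvalue on them. There are no morphisms or extensions between $\rho'$ and $\rho''$, so we may take $f_\rho=f_{\rho'}\boxplus f_{\rho''}$. Near $\rho$ the complex $\JH_*\phi_{\Tr(W)}\IC_{\Mst_n}$ is then an external product of two complexes in perverse degrees at least one. Its first perverse cohomology vanishes.
\end{proof}

\subsection{Vanishing cycles and characteristic cycles}
A perverse sheaf $\mathcal F$ on a complex manifold has an effective characteristic cycle $\CC(\mathcal F)$, whose support is the singular support $\SSp(\mathcal F)$.
\begin{theorem}[\cite{Mas00}; see also \cite{Gin86}]\label{CCthm}
Let $\mathcal F$ be a perverse sheaf on a complex manifold, supported in positive codimension, and let $f$ be a holomorphic function. Then
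\[
\CC(\phi_f\mathcal F)=\lim_{\epsilon\to0}\big(\CC(\mathcal F)-\epsilon^{-1}df\big),
\]
where the minus sign denotes translation in the cotangent fibres.
\end{theorem}
The limit is the normal cone of $\CC(\mathcal F)$ along its intersection with the graph of $df$. In \cite{Mas00} it is described through the exceptional divisor of the corresponding blow-up. We will use two consequences, together with an elementary fact about cones.
\begin{enumerate}
\item[(V1)] The support of $\phi_f\mathcal F$ is exactly the set of points at which $df\in\SSp(\mathcal F)$.
\item[(V2)] At an isolated point of this set, $\dim\phi_f\mathcal F$ is the intersection multiplicity of $\CC(\mathcal F)$ with the graph of $df$. So if $f$ varies over a smooth connected base, and the union of the supports is finite over the base, the total dimension of $\phi_f\mathcal F$ is constant.
\item[(V3)] Let $\C^*$ act on $\C^M$ with positive weights, let $\Sigma\subset B\times\C^M$ be a closed invariant subvariety, and let $h$ be a tuple of homogeneous functions on $\Sigma$ of positive degrees. The set of $b\in B$ with $\Sigma_b\cap h^{-1}(0)\subset\{0\}$ is open, and over this set the map $(\mathrm{pr}_B,h)$ is finite.
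\end{enumerate}
The last statement follows from properness of weighted projective space and the graded Nakayama lemma.
\begin{lemma}\label{cones}
Let $\Phi\colon X\to X'$ be an equivariant morphism of affine cones with positive weights. Let $\mathcal F$ be a $\C^*$-equivariant complex of mixed Hodge modules on $X$, and let $h$ be a homogeneous function of positive degree on $X'$. Then the natural map
\[
\HO_c(X,\phi_{h\circ\Phi}\mathcal F)\to\HO_c(X',\phi_h\Phi_!\mathcal F)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
It suffices to check the dual statement for constructible complexes. For equivariant $\mathcal G$, the complex $\phi_h\mathcal G$ is the restriction of $R\Gamma_{\{\mathrm{Re}\,h\leq0\}}\mathcal G$ to $h^{-1}(0)$. Both complexes are $\mathbb R_{>0}$-conic, so the global sections of each equal their common stalk at the vertex. Hence both sides of the dual map compute $R\Gamma_{\{\mathrm{Re}\,h\circ\Phi\leq0\}}(X,\mathbb D\mathcal F)$.
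\end{proof}

\subsection{Sklyanin algebras and their simple modules}
Fix a Sklyanin potential $W_\sigma$ and put $A=\Jac(W_\sigma)$. This is a three-dimensional Calabi--Yau algebra. For $u,v\in\C^3$ define a linear form $u*v$ on $\C^3$ by its components
\[
(u*v)_i=a\,u_{i+1}v_{i+2}+b\,u_{i+2}v_{i+1}+c\,u_iv_i,\qquad i\in\Z/3.
\]
The trilinear form $w(u,v,v')=(u*v)(v')$ is invariant under cyclic permutations, and
\[
w(v,v,v)=3P_\sigma(v),\qquad v*v=dP_\sigma(v).
\]
We regard a triple $X$ of matrices as a matrix with entries in $\C^3$. The cyclic derivatives of $W_\sigma$, evaluated on $X$, are then the components of $X*X$. By \cite{ATV90},
\begin{equation}\label{points}
u*v=0\qquad\text{whenever }[u]\in E\text{ and }[v]=[u]+\sigma,
\end{equation}
and there are no other solutions with $u,v\neq0$. By continuity, \eqref{points} also holds for $\sigma\in E[3]$. The equation of $E$ gives
\begin{equation}\label{restriction}
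P_\sigma=\kappa(a,b,c)\,xyz\qquad\text{on the affine cone over }E.
\end{equation}
The algebra $A$ has a central element $g$ of degree three. We collect the known facts about its finite-dimensional modules.
\begin{theorem}[\cite{ATV91,Art92,ST94,Wal12,WWY}; see also \cite{DeL}]\label{simples}
If $r=\infty$, the trivial module is the only finite-dimensional simple $A$-module. Suppose that $r<\infty$. Let $Z$ be the centre of $A$, and put $Y=\Spec Z$.
\begin{enumerate}
\item The algebra $A$ is finite over $Z$, and is Azumaya of degree $r$ over the smooth locus of $Y$. The variety $Y$ is a normal weighted homogeneous hypersurface in $\A^4$, with coordinates $g,z_1,z_2,z_3$ of degrees $3,r,r,r$. The equation $g=0$ cuts out the reduced cone over a smooth plane cubic.
\item If $3\nmid r$, then $Y=\{g^r=F(z_1,z_2,z_3)\}$ for a smooth cubic $F$, and $\Proj Z\cong\PP^2$.
\item If $3\mid r$, then $\Proj Z\cong\PP^2/\Gamma$. Here $\Gamma\cong\Z/3$ acts by translations on a smooth cubic $D\subset\PP^2$, whose image is $\{g=0\}$. The algebra $A[g^{-1}]_0$ is Azumaya of degree $r/3$ over $\PP^2\setminus D$, and the action of $\Gamma$ is induced by the invertible bimodule $A[g^{-1}]_1$.
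\end{enumerate}
\end{theorem}
We spell out case (3). The group $\Gamma$ has three fixed points, so the singular locus of $Y$ consists of three lines, each with coordinate $g$. The algebra $A/(g-1)$ is strongly $\Z/3$-graded, with degree zero part $A[g^{-1}]_0$. Hence the completion of $A$ at a nonzero singular point of $Y$ is a matrix algebra over
\begin{equation}\label{skew}
\C[[u_1,u_2,u_3]]\rtimes\Gamma,
\end{equation}
where $\Gamma$ acts with weights $(1,-1,0)$. Over such a point there are three simple modules, each of dimension $r/3$. They are permuted cyclically when $x,y,z$ are rescaled by a primitive cube root of unity $\zeta$. So the simple modules of dimension $r/3$ form three orbits under rescaling.
\smallbreak
Finally, the Heisenberg group $H_3\subset\mathrm{SL}_3$, generated by $\mathrm{diag}(1,\zeta,\zeta^2)$ and the cyclic permutation of coordinates, preserves $W_\sigma$. Its invariant cubic forms are spanned by $xyz$ and $x^3+y^3+z^3$. Each of its orbits in $\PP^2$ has at least three points.

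\section{Reduction to traces and proofs of main results}
\subsection{Reduction to traces}\label{redsec}
Subtracting scalars gives a decomposition $\Msp_n=\A^3\times\Msp_n^0$, where $\Msp^0_n$ parametrizes traceless triples. The first projection is
\[
t=(\Tr x,\Tr y,\Tr z),
\]
and $\IC_{\Msp_n}=\IC_{\A^3}\boxtimes\IC_{\Msp_n^0}$. Embed $\Msp^0_n$ with positive codimension in $\C^N$, using homogeneous coordinates $\eta=(\eta_1,\ldots,\eta_N)$ of positive degrees. Put
\[
\Lambda=\SSp(\IC_{\Msp_n^0})\subset T^*\C^N.
\]
For cubic $W$, extend $\Tr(W)$ to a polynomial $f_W(t,\eta)$ that is linear in $W$ and weighted homogeneous of degree three. We study the closed set
\[
\Sigma=\{(W,t,\eta)\ :\ d_\eta f_W(t,\eta)\in\Lambda\}
\]
and the function $\lambda=\partial f_W/\partial t$ on it. Each fibre $\Sigma_W$ is a cone in $\Msp_n$.
\begin{lemma}\label{sigma}
\leavevmode
\begin{enumerate}
\item The support of $\BS_{W,n}$ is $\Sigma_W\cap\{\lambda=0\}$.
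\item Let $\rho$ be a simple $n$-dimensional module on which the three cyclic derivatives of $W$ act by scalars. Then $\rho\in\Sigma_W$, and these scalars are the components of $\lambda(\rho)$.
\item On the smooth locus of $\Sigma_W$ we have $d\Tr(W)=\sum_i\lambda_i\,dt_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is (V1) for $\IC_{\Msp_n}$. In (2), call the scalars $\lambda'_i$. Then $\rho$ is a smooth point of $\Msp_n$ at which $\Tr(W)-\sum_i\lambda'_it_i$ is critical. So $d_\eta f_W$ is conormal to $\Msp^0_n$ there, and $\lambda(\rho)=\lambda'$. For (3), the difference of the two sides is pulled back from the Liouville form on $T^*\C^N$. That form vanishes on every subvariety of the conic Lagrangian $\Lambda$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Define $\mathcal U_n$ to be the set of $W$ such that
\[
\Sigma_W\cap\{t=0\}\subset\{0\}.
\]
By (V3) this set is open, and over it the map $\Sigma\to\mathcal U_n\times\A^3$ is finite. The function $\Tr(W_0)$ does not depend on $t$. So \eqref{C3sheaf} says that $\phi_{\Tr(W_0)}\IC_{\Msp^0_n}$ is one-dimensional and supported at the vertex. By (V1) we have $W_0\in\mathcal U_n$, and by (V2)
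\begin{equation}\label{rankone}
\dim\phi_{f_W(t,\cdot)}\IC_{\Msp^0_n}=1\qquad\text{for all }(W,t)\in\mathcal U_n\times\A^3.
\end{equation}
Thus the finite map $\Sigma\to\mathcal U_n\times\A^3$ is bijective. Its target is smooth, so it is an isomorphism for the reduced structure on $\Sigma$. Write $\rho_W(t)$ for the unique point of $\Sigma_W$ with traces $t$, and define
\[
P_{W,n}(t)=\Tr(W)(\rho_W(t)).
\]
This is regular in $(W,t)$ and homogeneous of degree three in $t$. By Lemma \ref{sigma}(3),
\begin{equation}\label{gradient}
\lambda(\rho_W(t))=dP_{W,n}(t).
\end{equation}
Now fix $W\in\mathcal U_n$, write $f=f_W$, and consider
\[
\Phi=(t,f)\colon\A^3\times\C^N\to\A^3\times\A^1.
\]
We first show that $\Phi_!\IC_{\Msp_n}$ receives no singularities from infinity. Put $\theta=\sum_i|\eta_i|^{2e/\deg\eta_i}$, where $e$ is a common multiple of the degrees. We claim that if $\Phi(t,\eta)$ lies in a fixed bounded set and $\theta(\eta)$ is large, then
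\begin{equation}\label{tame}
\partial\theta+s\,d_\eta f\notin\Lambda\qquad\text{for all }s\in\C.
\end{equation}
Suppose not. Rescale a sequence of counterexamples so that $\theta=1$, and pass to a limit point. At this point $\eta\neq0$, $t=0$ and $f=0$. If the coefficients $s$ are unbounded, then $d_\eta f\in\Lambda$ there, contradicting $W\in\mathcal U_n$. Otherwise $\partial\theta+s\,d_\eta f\in\Lambda$ for some $s$. Covectors in $\Lambda$ annihilate the Euler vector field, because $\IC_{\Msp_n^0}$ is equivariant. This gives $e\theta+3sf=0$, which is again a contradiction.
\smallbreak
By \eqref{tame} and the relative microlocal Morse lemma \cite[Prop.~5.4.17]{KS90}, the singular support of $\Phi_!\IC_{\Msp_n}$ satisfies the same bound as for a proper map. That is, each covector in it pulls back to an element of $\SSp(\IC_{\Msp_n})$ at some point of the fibre. Let $v$ be the coordinate on $\A^1$. By \eqref{gradient}, the singular support lies in the union of the zero section and the conormal bundle of $\{v=P_{W,n}(t)\}$.
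\smallbreak
In the coordinates $t$ and $v'=v-P_{W,n}(t)$, the complex $\Phi_!\IC_{\Msp_n}$ is therefore constant along $\A^3$. So the adjunction $v'^*v'_*\to\mathrm{id}$ is an isomorphism on it, and base change to $t=0$ gives
\[
\Phi_!\IC_{\Msp_n}\cong\IC_{\A^3}\boxtimes f(0,\cdot)_!\IC_{\Msp_n^0}.
\]
Apply Lemma \ref{cones}, the Thom--Sebastiani theorem for $v=P_{W,n}(t)+v'$, and Lemma \ref{cones} again. We obtain
\[
\HO_c(\Msp_n,\BS_{W,n})\cong\HO_c(\A^3,\phi_{P_{W,n}}\IC_{\A^3})\otimes\HO_c(\Msp_n^0,\phi_{f(0,\cdot)}\IC_{\Msp_n^0}).
\]
The last factor is self-dual, and has rank one by \eqref{rankone}, so it is trivial. Taking duals completes the proof.
\end{proof}

\subsection{Tridiagonal modules}
By Lemma \ref{sigma}(2) and \eqref{gradient}, we can find $P_{W_\sigma,n}$ by producing simple triples $X$ for which $X*X$ is scalar. Such triples are modules over the deformations of $A$ studied in \cite{LSV,EG}. The tridiagonal shape used below is suggested by the representations of elliptic algebras by difference operators \cite{Skl83,Rai16}, but the verification needs only \eqref{points}.
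\smallbreak
Choose a vector $o\in\C^3\setminus 0$ with $[o]\in E$, and a point $p\in E$. Let $\ell_k$ be the line through $[o]$ and $p+k\sigma$. We call $(o,p)$ \emph{admissible} if the lines $\ell_{-1},\ldots,\ell_{n+1}$ are distinct and each meets $E$ in three distinct points. In this case $n\sigma\neq0$, and for $-1\leq k\leq n+1$ there is a unique decomposition
\[
o=p_k+q_k\ \text{ in }\C^3,\qquad[p_k]=p+k\sigma,\qquad[q_k]=-[o]-p-k\sigma.
\]
We write $P^{(n)}$ for the right hand side of \eqref{Pn}.
\begin{proposition}\label{tridiagonal}
For admissible $(o,p)$ there is a triple $X$ of $n\times n$ matrices, depending regularly on $(a,b,c,o,p)$, such that
\[
t(X)=p_n-p_0\neq0,\qquad X*X=dP^{(n)}(p_n-p_0)\cdot\mathrm{Id}.
\]
If $[o]$, $p$ and $n\sigma$ all lie in $E[3]$, then $X*X=0$.
\end{proposition}
\begin{proof}
By \eqref{points},
\begin{equation}\label{zero}
p_{k-1}*p_k=0,\qquad q_k*q_{k-1}=0.
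\end{equation}
By cyclic invariance of $w$, the form $p_k*q_k$ vanishes at $p_{k-1}$ and $q_{k-1}$, hence on $\ell_{k-1}$. In the same way $q_k*p_k$ vanishes on $\ell_{k+1}$. For $0\leq k\leq n$ we have $[q_k]\neq[p_{k+1}]$, so $p_k*q_k\neq0$. Since $[p_k]\notin\ell_{k-1}$, the number
\[
\gamma_k=(p_k*q_k)(p_k)=(q_k*p_k)(p_k)
\]
is nonzero. Put $d_k=p_k-p_{k-1}=q_{k-1}-q_k$. Expanding $(o-p_k)*(o-p_{k-1})=0$ expresses $p_k*p_{k-1}$ in terms of the other products, and gives
\begin{equation}\label{square}
d_k*d_k=o*o-p_k*q_k-q_{k-1}*p_{k-1}.
\end{equation}
The vectors $o,p_0,p_n$ form a basis. Define a linear form $\lambda$ by
\begin{equation}\label{lambda}
\lambda(o)=w(o,o,o),\qquad\lambda(p_k)=w(o,o,p_k)-\gamma_k\quad(k=0,n).
\end{equation}
Put $\pi_k=1+(\lambda-o*o)(p_k)/\gamma_k$, so that $\pi_0=\pi_n=0$. Let $X$ be the tridiagonal matrix with entries
\[
X_{k,k}=d_k,\qquad X_{k,k+1}=p_k,\qquad X_{k+1,k}=\pi_kq_k,
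\]
with rows and columns indexed by $1,\ldots,n$. Its trace telescopes to $p_n-p_0$.
\smallbreak
We check that $X*X=\lambda\cdot\mathrm{Id}$. The entries at distance two from the diagonal vanish by \eqref{zero}. So do the entries at distance one, since
\begin{align*}
(p_k-p_{k-1})*p_k+p_k*(p_{k+1}-p_k)&=0,\\
q_k*(q_{k-1}-q_k)+(q_k-q_{k+1})*q_k&=0.
\end{align*}
By \eqref{square}, the $k$th diagonal entry is
\[
o*o+(\pi_k-1)\,p_k*q_k+(\pi_{k-1}-1)\,q_{k-1}*p_{k-1}.
\]
This holds for $k=1$ and $k=n$ as well, because $\pi_0=\pi_n=0$. By the definition of the $\pi_k$, this form agrees with $\lambda$ on the basis $o,p_{k-1},p_k$.
\smallbreak
It remains to identify $\lambda$. Substituting $o=p_k+q_k$ turns \eqref{lambda} into
\begin{equation}\label{lambda2}
\lambda(o)=3P_\sigma(o),\qquad\lambda(p_k)=P_\sigma(o)+2P_\sigma(p_k)-P_\sigma(q_k)\quad(k=0,n).
\end{equation}
Only the values of $P_\sigma$ on the cone over $E$ occur here. By \eqref{restriction} and our scaling of $(a_n,b_n,c_n)$, these are also the values of $P^{(n)}$.
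\smallbreak
Let $*'$ be the product defined by $(a_n,b_n,c_n)$, and put $t=p_n-p_0$. Then $p_0*'p_n=0$ and $q_n*'q_0=0$, so the derivation of \eqref{square} gives
\[
t*'t=o*'o-p_n*'q_n-q_0*'p_0.
\]
The second term vanishes on $\ell_0$, and the third on $\ell_n$. Evaluating at $o,p_0,p_n$, we find that $t*'t$ satisfies \eqref{lambda} for the product $*'$. So it satisfies \eqref{lambda2} with $P^{(n)}$ in place of $P_\sigma$. Hence $\lambda=t*'t=dP^{(n)}(t)$.
\smallbreak
For the last statement, $xyz$ vanishes at $o,p_0,q_0,p_n,q_n$. So $\lambda=0$ by \eqref{restriction} and \eqref{lambda2}.
\end{proof}
\begin{lemma}\label{torsion}
Suppose that $\sigma$ has order $3n$, with $n\geq2$. Then Proposition \ref{tridiagonal} gives a simple $A$-module for some admissible $(o,p)$. Moreover every simple $A$-module of dimension $n$ has $t\neq0$.
\end{lemma}
\begin{proof}
Take $[o]=0$ and $p\in E[3]\setminus\Z\sigma$. Neither $p$ nor $2p$ lies in $\Z\sigma$, and $n+2<3n$, so $(o,p)$ is admissible. We obtain an $A$-module of dimension $n$ with $t\neq0$, which must have a nontrivial composition factor. By Theorem \ref{simples} such a factor has dimension at least $n$, so the module is simple. Its translates under $H_3$ have at least three distinct values of $[t]\in\PP^2$. They therefore represent all three rescaling orbits of simple modules of dimension $n$.
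\end{proof}

\subsection{Proof of Theorem \ref{thmB}(2)}
For $n=1$ there is nothing to prove, so let $n\geq2$. We identify the space of potentials $W_\sigma$ with the affine space of triples $(a,b,c)$. It contains $W_0$, so it meets $\mathcal U_n$ in a dense open set.
\begin{lemma}\label{generic}
We have $P_{W_\sigma,n}=P^{(n)}$ for $(a,b,c)$ in a dense open set.
\end{lemma}
\begin{proof}
The admissible data $(a,b,c,o,p)$ form an irreducible variety, and simplicity is an open condition. By Lemma \ref{torsion}, the triple in Proposition \ref{tridiagonal} is simple for general data.
\smallbreak
Fix a general $W_\sigma\in\mathcal U_n$ with $\sigma$ of infinite order. By Lemma \ref{sigma}(2) and \eqref{gradient}, the cubic $R=P_{W_\sigma,n}-P^{(n)}$ has a critical point at $p_n-p_0$ for general $(o,p)$. By (V1), the set $\Sigma_{W_\sigma}$ does not depend on the choices in \S\ref{redsec}, so it is $H_3$-invariant. Hence $R$ is $H_3$-invariant, and is a combination of $xyz$ and $x^3+y^3+z^3$.
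\smallbreak
If $R\neq0$, it therefore has finitely many singular points in $\PP^2$. Then $[p_n-p_0]$ is a fixed point of $\PP^2$, lying on the line through $p$ and $p+n\sigma$ for general $p$. Projection from this point is a nonconstant map $E\to\PP^1$ that is invariant under translation by $n\sigma$. This is impossible, since $\sigma$ has infinite order. So $R=0$ for a Zariski dense set of parameters, and both sides are rational in $(a,b,c)$.
\end{proof}
\begin{lemma}\label{traceless}
If $W_\sigma$ is a Sklyanin potential and $n\sigma\neq0$, then $t$ does not vanish at any nonzero point of the support of $\BS_{W_\sigma,n}$.
\end{lemma}
\begin{proof}
Let $\rho\neq0$ lie in the support, with $t(\rho)=0$. By Theorem \ref{simples} we have $r<\infty$. By Lemma \ref{support}, all simple summands of $\rho$ lie over one nonzero point of $Y$. If this point is smooth, then $r\mid n$. If it is singular, then $\rho=S_0^{m_0}\oplus S_1^{m_1}\oplus S_2^{m_2}$, where $S_i$ is the rescaling of $S_0$ by $\zeta^i$. Thus
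\[
t(\rho)=(m_0+m_1\zeta+m_2\zeta^2)\,t(S_0).
\]
By Lemma \ref{torsion} we have $t(S_0)\neq0$. So $m_0=m_1=m_2$, and again $r\mid n$. This contradicts $n\sigma\neq0$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thmB}(2)]
Let $B\subset\A^3$ be the open set of Sklyanin parameters $(a,b,c)$ with $n\sigma\neq0$. The cubic $P^{(n)}$ depends regularly on the point of $B$. Let $\Sigma_B$ be the part of $\Sigma$ lying over $B$. By Lemma \ref{sigma}(1), Lemma \ref{traceless} and (V3), the map
\[
(\mathrm{pr}_B,t,\lambda)\colon\Sigma_B\to B\times T^*\A^3
\]
is finite. By Lemma \ref{sigma}(3), the image in $T^*\A^3$ of each fibre $\Sigma_W$ is isotropic. So these fibres have dimension at most three.
\smallbreak
On the other hand, $\Sigma_B$ is the preimage of $\Lambda$ under a map $B\times\A^3\times\C^N\to T^*\C^N$, and $\Lambda$ has pure codimension $N$. So every component of $\Sigma_B$ has dimension at least six. It follows that every component dominates $B$.
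\smallbreak
By \eqref{gradient} and Lemma \ref{generic}, the identity $\lambda=dP^{(n)}(t)$ therefore holds on all of $\Sigma_B$. In particular $t=0$ forces $\lambda=0$. By Lemma \ref{traceless}, the only possible point of $\Sigma_W$ with $t=0$ is then the vertex. So $B\subset\mathcal U_n$, and \eqref{Pn} holds throughout $B$ by continuity.
\end{proof}
\begin{example}\label{two}
The duplication formula on $E$ is
\[
2\sigma=\big(b(a^3-c^3):a(c^3-b^3):c(b^3-a^3)\big).
\]
Substituting it into \eqref{Pn} gives
\[
P_{W_\sigma,2}=\tfrac14P_\sigma-\frac{\det\mathrm{Hess}(P_\sigma)}{8(a-b)^2}.
\]
This can be checked directly. Choose linear coordinates, preserving the volume form, in which the Hessian of $P_\sigma$ at $t/2$ is diagonal with entries $h_1,h_2,h_3$. Take the traceless parts of $x,y,z$ to be multiples $m_1,m_2,m_3$ of the Pauli matrices. Then
\[
\Tr(W_\sigma)=2P_\sigma(t/2)+\textstyle\sum_jh_jm_j^2+2\sqrt{-1}\,(a-b)m_1m_2m_3.
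\]
The critical value with all $m_j\neq0$ is $\frac14P_\sigma(t)-h_1h_2h_3/(a-b)^2$, as required. The first term is the contribution of scalar matrices, and the second is what makes (C1) fail.
\end{example}

\subsection{Proof of Theorem \ref{thmA}}
The remaining case is $n=mr$, with $m\geq1$. We first describe the BPS sheaf away from the vertex. The reduced trace of $A$ associates to each point of $Y$ a semisimple module of dimension $r$. Taking $m$ copies gives a map $Y\to\Msp_n$. It is a closed embedding, since the trace of a central element $z$ pulls back to $nz$. Put $Y^\circ=Y\setminus0$.
\begin{lemma}\label{punctured}
If $n=mr$, then $\BS_{W_\sigma,n}$ is supported on $Y$. As a perverse sheaf its restriction to $Y^\circ$ is $\Q_{Y^\circ}[3]\oplus\mathcal N[1]$. Here $\mathcal N=0$ if $3\nmid r$. If $3\mid r$, then $\mathcal N$ is a local system of rank two on the three punctured singular lines, and $1$ is not an eigenvalue of its monodromy on any of them.
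\end{lemma}
\begin{proof}
By Lemma \ref{support} it suffices to work near a semisimple module $\rho$ whose summands all lie over one point of $Y^\circ$. The completion of $A$ there is Morita equivalent to \eqref{skew}, with $\Gamma$ trivial at a smooth point. This is the completed Jacobi algebra of the tripled quiver with potential $(\tilde Q,\tilde W)$, where $Q$ is the oriented cycle with $|\Gamma|$ vertices. Let $\mathbf d$ be the dimension vector corresponding to $\rho$. The sum of its entries is $m|\Gamma|$.
\smallbreak
We claim that $f_\rho$ is $K$-equivariantly equivalent to $f_3=\Tr(\tilde W)$. The cubic term of $f_\rho$ is given by the Yoneda product and the Calabi--Yau pairing, so in suitable bases it is $f_3$. The Morita equivalence identifies the two miniversal deformation spaces. It therefore gives an equivariant formal change of coordinates carrying the Jacobian ideal of $f_\rho$ to the Jacobian ideal $J$ of $f_3$. The linear part of this change preserves the quadrics generating $J$, so we may assume that it is the identity.
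\smallbreak
Now write $f_\rho=f_3+h$ with $h\in\mathfrak m^4$, where $\mathfrak m$ is the maximal ideal. The partial derivatives of $h$ lie in $J\cap\mathfrak m^3=\mathfrak mJ$. By Nakayama's lemma, $f_3+sh$ has Jacobian ideal $J$ for every $s\in\C$. By Euler's identity, applied to each homogeneous part, $h\in\mathfrak m^2J$. Moser's argument, with $K$-invariant vector fields, gives a formal equivalence between $f_\rho$ and $f_3$. By equivariant Artin approximation \cite{BM79} there is also an analytic one. This proves the claim.
\smallbreak
So near $\rho$ our sheaf is the BPS sheaf of $(\tilde Q,\tilde W)$ in dimension $\mathbf d$. By \eqref{C3sheaf} and \cite{Dav16,Dav20,DHS}, the latter vanishes unless $\mathbf d$ is a root. For $\mathbf d=m\delta$, where $\delta=(1,\ldots,1)$, it is the direct image under the diagonal embedding of
\[
\big(\Q_{\C^2/\Gamma}[2]\oplus\Q_0^{\oplus(|\Gamma|-1)}\big)\boxtimes\Q_{\A^1}[1].
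\]
No real root of affine type $A_2$ has height divisible by three, so only $\mathbf d=m\delta$ contributes. This proves the statement about the support. It also gives the decomposition, except that the first summand is so far only locally constant of rank one. But $Y^\circ$ is simply connected, as is the link of any three-dimensional hypersurface singularity \cite[Thm.~5.2]{Mil68}.
\smallbreak
It remains to find the monodromy of $\mathcal N$. Rescaling $\rho$ along an arc from $1$ to $\zeta$ describes a simple loop in a singular line, and rotates $\Tr(W_\sigma)$ once around the origin. So the monodromy of $\mathcal N$ differs from the action of $\zeta$ on the stalk at $\rho$ by the monodromy of vanishing cycles. The latter is a sign, coming from the quadratic form in the Morse lemma, because $\Tr(\tilde W)$ has weight one for rescaling the loops $\omega_i$.
\smallbreak
In the local model $\zeta$ acts by an automorphism preserving $f_3$. Conjugation by dilations deforms it to its linear part, which rotates the vertices of $\tilde Q$ and rescales arrows. By \cite[Thm.~6.6]{Dav20}, the degree zero part of the BPS Lie algebra of $(\tilde Q,\tilde W)$ is one half of the affine Lie algebra $\widehat{\mathfrak{sl}}_3$. The stalk of $\mathcal N$ is its root space for $m\delta$, a copy of the traceless diagonal $3\times3$ matrices. Rotating the Chevalley generators permutes the diagonal entries cyclically. Up to sign, the eigenvalues of the monodromy are therefore $\zeta$ and $\zeta^2$.
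\end{proof}
\begin{proof}[Proof of Theorem \ref{thmA}]
If $n\sigma\neq0$, Theorem \ref{thmB} gives $\BPS_{W_\sigma,n}\cong\BPS_{W_{n\sigma},1}$. For $\tau=(a:b:c)\in E$, the cubic $P_\tau$ is singular exactly when $c((a+b)^3+c^3)=0$. If $abc\neq0$, then $(a+b)^3+c^3=3ab\,\kappa(a,b,c)$ is nonzero, so $C_\tau$ is smooth. If $\tau$ has order three, then $P_\tau$ is a product of three independent lin\-e\-ar forms.
\smallbreak
In the smooth case the Milnor fibre $\{P_\tau=1\}$ is the complement of $C_\tau$ in a smooth cubic surface. The $\mu_3$-invariant part of its second cohomology is $\HO^1(C_\tau,\Q)(-1)$. The complementary part is the primitive cohomology of the surface, which has rank six and type $(1,1)$. This gives the first two cases of the explicit formula.
\smallbreak
Now let $n=mr$, and put $\mathcal B=\BS_{W_\sigma,n}$. By Theorem \ref{simples}, the surface $\Proj Z$ has the rational cohomology of $\PP^2$. By the Gysin sequence, $Y^\circ$ has the rational cohomology of a five-sphere. Since $Y^\circ$ has only quotient singularities, $\Q_Y[3]$ is the intersection complex of $Y$. By Lemma \ref{punctured}, the composition factors of $\mathcal B$ are $\Q_Y[3]$, those of the extension by zero $j_!\mathcal N[1]$, and some number $k$ of skyscraper sheaves at the vertex. We show that $k=0$ by calculating $\dim\phi_g\mathcal B$ in two ways.
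\smallbreak
The function $g$ is a submersion along $\{g=0\}\cap Y^\circ$, so $\phi_g\mathcal B$ is supported at the vertex. If $3\nmid r$, the surface $\{g=1\}\subset Y$ is the Milnor fibre of a smooth cubic form, and has Euler characteristic $9$. If $3\mid r$, it is $(\PP^2\setminus D)/\Gamma$, and has Euler characteristic $3$. So $\Q_Y[3]$ contributes $8$ in the first case and $2$ in the second. In the second case $j_!\mathcal N[1]$ contributes a further $3\cdot2$. Since $\phi_g$ is exact, in both cases
\[
\dim\phi_g\mathcal B=8+k.
\]
For the second calculation, choose a cubic potential $G$ representing $g$, so that $\Tr(G)$ restricts to $ng$ on $Y$. By (V2), $\dim\phi_g\mathcal B$ is the multiplicity of an isolated intersection of $\CC(\mathcal B)$ with the graph of $d\Tr(G)$. By Theorem \ref{CCthm}, for small $\epsilon\neq0$ this graph meets $\CC(\IC_{\Msp_n})-\epsilon^{-1}d\Tr(W_\sigma)$ in finitely many points near the vertex, with the same total multiplicity. By (V1) these points form the support of $\BS_{W_\sigma+\epsilon G,n}$ near the vertex. That support is a cone, so it is just the vertex, and
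\[
\dim\phi_g\mathcal B=\dim\BPS_{W_\sigma+\epsilon G,n}.
\]
By (V1)--(V3), the cubic potentials whose $n$th BPS sheaf is supported at the vertex form a Zariski open set, on which $\dim\BPS_{W,n}$ is constant. This set contains the Sklyanin potentials at points of infinite order, for which we have shown the dimension to be eight. Hence $k=0$.
\smallbreak
The complex $j_!\mathcal N[1]$ has no cohomology. The remaining composition factor of $\mathcal B$ is self-dual and constant of rank one, so as a monodromic Hodge module it is $\Q_Y\otimes\LLL^{-3/2}$. Since $Y$ is contractible,
\[
\BPS_{W_\sigma,n}\cong\LLL^{-3/2}=\BPS_{W_0,1}.
\]
In all cases the statement about $\Omega_n$ follows from Theorem \ref{integrality}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Suppose that $3n\sigma\neq0$ and $\Omega_n=\Omega_1$. By Theorem \ref{thmA}, the structures $\BPS_{W_\sigma,n}$ and $\BPS_{W_\sigma,1}$ are pure, hence semisimple. They have the same class, so they are isomorphic. Separating the eigenspaces of the monodromy, we conclude that $C_{n\sigma}$ and $C_\sigma$ are isogenous.
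\smallbreak
The curve $x^3+y^3+z^3=3\nu\,xyz$ has $j$-invariant $27\nu^3(\nu^3+8)^3/(\nu^3-1)^3$. By the duplication formula in Example \ref{two}, the parameters of $C_\sigma$ and $C_{2\sigma}$ are
\[
\nu_1=-\frac{a+b}{c},\qquad\nu_2=\frac{ab(a+b)+c^3}{c(a^2+ab+b^2)}.
\]
We will use the following observation twice. Consider two families of elliptic curves over the same irreducible curve. If one $j$-invariant has a pole where the other is finite, then only countably many pairs of fibres are isogenous. Indeed, the modular polynomials are monic in each variable, so none of them vanishes identically on the pair.
\smallbreak
(1) If $r=\infty$, then every $n$ falls under the first case of Theorem \ref{thmA}. So the refined Hodge numbers are independent of $n$.
\smallbreak
Let $\sigma=(1:2:3)$. Then $\psi=6$ and $2\sigma=(-52:19:21)$. The curve $E$ has good reduction at $13$, and $2\sigma$ reduces to a three-torsion point without being one. Reduction is injective on torsion, so $r=\infty$. Here $\nu_1=-1$ and $\nu_2=11/7$. Thus $j(C_\sigma)$ is integral at $7$ and $j(C_{2\sigma})$ is not. The curves are not isogenous, so $\Omega_2\neq\Omega_1$.
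\smallbreak
On any fixed $E$, at a point $\sigma$ of order six the curve $C_\sigma$ is smooth and $C_{2\sigma}$ is a triangle. By the observation, $\Omega_2\neq\Omega_1$ for all but countably many $\sigma\in E$.
\smallbreak
(2) By Theorem \ref{thmA}, the realization of $\Omega_r$ is that of $-\LL^{3/2}$. The class predicted by (C2) has constituents whose monodromy has order divisible by three. These come from $M(\sigma)$, and the other summand cannot cancel them.
\smallbreak
(3) Let $\sigma$ be a general point of the smooth cubic $a^2b+b^2c+c^2a=0$. The determinant of the coordinate vectors of $\sigma$, $2\sigma$ and $(1:0:-1)$ is, up to sign,
\[
(b-c)(a+b+c)(a^2b+b^2c+c^2a).
\]
So these points are collinear, $3\sigma$ has order three, and $r=9$. In this case (C3) predicts $\Omega_2=\Omega_1$. As $\sigma$ tends to $(1:0:0)$ along the cubic, with $a=1$, we have $b=-c^2+O(c^3)$. Hence $\nu_1\to\infty$ and $\nu_2\to0$. By the observation, the prediction fails at all but countably many of these points.\qed

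\section{Further directions}
\subsection{The motivic formula}
Theorem \ref{thmA} leaves one natural candidate for the motivic series.
\begin{question}
Does the identity $\Omega_n=M(n\sigma)$ hold in the motivic ring of \cite{CMPS}?
\end{question}
The analogous statement is true when $E$ degenerates to a triangle. For the potential $xyz-q\,xzy$, the formula of \cite[Thm.~3.1]{CMPS} says exactly that the $n$th invariant at $q$ is the first invariant at $q^n$. Our use of characteristic cycles does not lift to the Grothendieck ring of varieties, so a new argument is needed.

\subsection{The Hall algebra}
Suppose that $\sigma$ has infinite order. By Theorem \ref{thmA}, the BPS Lie algebra $\bigoplus_n\BPS_{W_\sigma,n}[-1]$ of \cite{DM20} lies entirely in degree one. It is therefore abelian, as for the generic deformations in \cite{Dav21}. This does not determine the products involving the tautological classes on $\Mst_n$.
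\begin{question}
For $\sigma$ of infinite order, is the cohomological Hall algebra of $W_\sigma$ an exterior algebra?
\end{question}

\end{document}
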